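\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rev}{\widetilde}

\begin{document}

\title[Reversal, palindromes and class $\cP$]{Reversal, palindromes and class $\cP$ for primitive substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the language of a primitive substitution is closed under reversal if and only if it contains arbitrarily long palindromes.
We then prove the class $\cP$ conjecture of Hof, Knill and Simon for all primitive substitutions with an invertible incidence matrix, and for all those of constant length.
When the characteristic polynomial is irreducible, a power of the substitution is conjugate to a morphism of class $\cP$. This answers a question of Labb\'e.
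\end{abstract}

\maketitle

\section{Introduction}

This paper settles two questions about a primitive substitution $\tau$ on an arbitrary finite alphabet. The second one was asked by Labb\'e \cite{Labbe}.
We call $\tau$ {\em palindromic} if its language contains arbitrarily long palindromes.
A morphism is in {\em class $\cP$} if it has the form $a\mapsto pq_a$, where $p$ and all the $q_a$ are palindromes, possibly empty.

\medskip

{\bf Question 1:}
If the language of $\tau$ is closed under reversal, is $\tau$ palindromic?

{\bf Question 2:}
If $\tau$ is palindromic and its characteristic polynomial is irreducible, is each of its fixed points fixed by a non-trivial morphism having a conjugate in class $\cP$?

\medskip

Both answers are positive. Below, $X_\tau$ is the subshift of $\tau$, $S$ is the shift, and $\rev{\tau}$ is the substitution obtained by reversing the image of each letter.

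\begin{theo}
\label{theo:mirror}
For every primitive substitution $\tau$ the following are equivalent.
\begin{enumerate}
\item The language of $\tau$ is closed under reversal.
\item $\tau$ is palindromic.
\item There are $k\geq 1$ and $s\in\Z$ such that $\rev{\tau}^k(x)=S^s\tau^k(x)$ for all $x\in X_\tau$.
\end{enumerate}
\end{theo}

\begin{theo}
\label{theo:irred}
Let $\tau$ be a palindromic primitive substitution. Suppose that the characteristic polynomial of its incidence matrix is irreducible over $\mathbb{Q}$, or that $X_\tau$ is dendric.
Then a power of $\tau$ is conjugate to a morphism of class $\cP$.
\end{theo}

For reducible polynomials the conclusion of Theorem \ref{theo:irred} can fail \cite{Labbe}. The next result allows them.

\begin{theo}
\label{theo:classP}
Let $\tau$ be a palindromic primitive substitution on $A$. Suppose that its incidence matrix is invertible, or that $\tau$ has constant length.
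Then $\tau$ has the same language as a primitive substitution $\psi$ of class $\cP$ on $A$.

One can take $\psi$ conjugate to a power of $\tau$, unless $X_\tau$ is periodic or $A$ splits into two sets whose letters alternate in the points of $X_\tau$.
\end{theo}

Class $\cP$ was introduced by Hof, Knill and Simon \cite{HKS}, who used palindromes to obtain Schr\"odinger operators with purely singular continuous spectrum.
They observed that primitive substitutions of this class are palindromic, and asked whether all palindromic substitution subshifts arise from it.
The statement that they do is known as the class $\cP$ conjecture. Its successive versions are discussed in \cite{LP}.

The conjecture was proved for periodic sequences by Allouche, Baake, Cassaigne and Damanik \cite{ABCD}, on two letters by Tan \cite{Tan}, for marked substitutions by Labb\'e and Pelantov\'a \cite{LP}, and for non-degenerate exchanges of three intervals by Mas\'akov\'a, Pelantov\'a and Starosta \cite{MPS}.
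Harju, Vesti and Zamboni \cite{HVZ} used derived sequences to prove a weaker version, with two morphisms, for sequences of finite defect.
Labb\'e \cite{Labbe} disproved the version about individual fixed points with the substitution $a\mapsto aca$, $b\mapsto cab$, $c\mapsto b$, and asked whether there is a counterexample with an irreducible characteristic polynomial.
Theorem \ref{theo:irred} says that there is none. It covers all irreducible Pisot substitutions and regular exchanges of any number of intervals.
Labb\'e's substitution has an invertible matrix, and in its subshift the letter $a$ alternates with the letters $b,c$. So the exception for alternating letters in Theorem \ref{theo:classP} is needed.
We do not prove the conjecture for arbitrary singular matrices.

For general uniformly recurrent sequences the answer to Question 1 is negative \cite{BBCF}. For primitive substitutions on two letters it is positive \cite{Tan}.
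Theorem \ref{theo:mirror} removes the restriction on the alphabet and needs no hypothesis on the matrix.

Our starting point is the idea by which Durand decided the uniform recurrence of morphic sequences \cite{DurandUR}.
At every scale the number of return words is bounded, and so are the lengths of the morphisms induced on them. Hence two scales carry the same morphisms.
We apply this to $\tau$ and $\rev{\tau}$ simultaneously and obtain Statement (3) of Theorem \ref{theo:mirror}.
This step extends to subshifts a result of Durand on two substitutions with a common fixed point \cite{DurandCobham,DurandHD0L}.
Two further arguments complete the proofs: a parity count in a finite graph, and an induction on scattered subwords.

\medskip

Section \ref{section:background} fixes the notation and states the estimates on return words that we use.
Section \ref{section:bounds} compares two substitutions with the same language.
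Theorem \ref{theo:mirror} is proved in Section \ref{section:mirror}, and Theorems \ref{theo:irred} and \ref{theo:classP} in Section \ref{section:classP}.
Section \ref{section:remarks} contains other consequences and two open questions.

\section{Background}
\label{section:background}

\subsection{Words and sequences}

Let $A$ be a finite alphabet. We write $|u|$ for the length of $u\in A^*$, $\rev{u}$ for its reversal, and $\epsilon$ for the empty word. A {\em palindrome} is a word with $u=\rev{u}$.

Sequences are indexed by $\Z$, and $x_{[i,j)}=x_i\cdots x_{j-1}$.
The {\em shift} $S$ and the {\em mirror} $\rho$ are defined by $(Sx)_i=x_{i+1}$ and $(\rho x)_i=x_{-1-i}$. They satisfy $S\rho=\rho S^{-1}$.
We write $x\sim y$ when $y=S^jx$ for some $j\in\Z$.

A {\em subshift} is a non-empty closed set $X\subset A^\Z$ with $SX=X$. Its {\em language} is the set of factors of its points.
It is {\em minimal} if every forward orbit is dense.
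A minimal subshift is called {\em periodic} if it is finite. Otherwise none of its points is ultimately periodic.

\subsection{Morphisms and substitutions}

All morphisms are non-erasing. A morphism $f$ acts on sequences by concatenation, the word $f(x_0)$ starting at position $0$. This action is continuous and respects $\sim$.
We set $|f|=\max_a|f(a)|$ and $\langle f\rangle=\min_a|f(a)|$, and say that $f$ has {\em constant length} if these numbers are equal.
The entry $(b,a)$ of the {\em incidence matrix} $M_f$ is the number of occurrences of $b$ in $f(a)$.

The morphism $\rev{f}$ maps each letter $a$ to the reversal of $f(a)$. It has the same matrix as $f$. We have $\rev{fg}=\rev{f}\,\rev{g}$ and
\begin{equation}
\label{eq:rho}
f(\rho x)=\rho(\rev{f}(x)).
\end{equation}

Two morphisms $f$ and $g$ are {\em conjugate} if there is a word $p$ such that $f(a)p=pg(a)$ for all $a$, or $g(a)p=pf(a)$ for all $a$.
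In the first case $g(x)=S^{|p|}f(x)$ for all $x$.
Conjugacy is an equivalence relation compatible with composition \cite{HVZ}, and it preserves the incidence matrix.

A {\em primitive substitution} is an endomorphism $\tau$ of $A^*$ such that $|\tau|\geq 2$ and some power of $M_\tau$ has positive entries.
Its language $\Lang(\tau)$ consists of the factors of the words $\tau^n(a)$. It is the language of a minimal subshift $X_\tau$.
We use the following standard facts \cite{Queffelec}.
For all $n\geq 1$ we have $X_{\tau^n}=X_\tau$ and $\tau^n(X_\tau)\subset X_\tau$, and every point of $X_\tau$ is a shift of $\tau^n(x)$ for some $x\in X_\tau$.
If $\psi$ is a primitive substitution on $A$ with $\psi(X_\tau)\subset X_\tau$, then $X_\psi=X_\tau$ by minimality.
In particular conjugate primitive substitutions have the same subshift.

\subsection{Return words}

Let $X$ be a minimal subshift and $v$ a non-empty word of its language.
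A {\em return word} to $v$ is a word $x_{[i,j)}$, where $x\in X$ and $i<j$ are consecutive occurrences of $v$ in $x$.
Number these words $1,2,\dots$, and let $\Theta_v$ be the morphism sending each number to its return word.
Cutting $x\in X$ at the occurrences of $v$ gives a sequence of numbers $D$, defined up to a shift, with $\Theta_v(D)\sim x$.
It is the {\em derived sequence} of $x$ on $v$. Points in the same orbit have the same derived sequence, up to a shift.

\begin{theo}[\cite{Durand1998,DHS}, see also \cite{DurandUR}]
\label{theo:LR}
Let $\tau$ be a primitive substitution with $X_\tau$ non-periodic. There is an integer $K$ such that $|\tau^n|\leq K\langle\tau^n\rangle$ for all $n$ and, for every non-empty $v\in\Lang(\tau)$:
\begin{enumerate}
\item $v$ occurs in every word of $\Lang(\tau)$ of length $K|v|$;
\item every return word to $v$ has length at least $|v|/K$;
\item there are at most $K$ return words to $v$.
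\end{enumerate}
\end{theo}

We say that $X$ is {\em dendric} if, for every word $v$ of its language, the bipartite graph whose edges are the pairs of letters $(a,b)$ with $avb$ in the language is a tree.
Arnoux--Rauzy subshifts and natural codings of regular interval exchanges are examples.
We only need the following property.

\begin{theo}[\cite{BDD}]
\label{theo:return}
In a minimal dendric subshift in which all the letters of $A$ occur, the return words to any word of the language generate the free group on $A$.
\end{theo}

\section{Bounds for two substitutions with the same language}
\label{section:bounds}

\subsection{Powers that differ by a shift}

\begin{lemma}
\label{lemma:onepoint}
Let $X$ be a minimal subshift and let $f,g$ be morphisms with $|f(a)|=|g(a)|$ for all $a$.
If $g(x)=S^sf(x)$ holds for one point $x\in X$, then it holds for all $x\in X$.
\end{lemma}

\begin{proof}
The set of points satisfying the identity is closed. It is mapped into itself by $S$, because $f(Sx)=S^mf(x)$ and $g(Sx)=S^mg(x)$ with the same $m=|f(x_0)|$.
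\end{proof}

\begin{prop}
\label{prop:shift}
Let $\tau$ and $\sigma$ be primitive substitutions with the same incidence matrix and the same subshift $X$.
Then there are $k\geq 1$ and $s\in\Z$ such that $\sigma^k(x)=S^s\tau^k(x)$ for all $x\in X$.
\end{prop}

\begin{proof}
We have $|\tau^n(a)|=|\sigma^n(a)|$ for all $a$ and $n$. By Lemma \ref{lemma:onepoint} it is enough to find $k\geq 1$ and $z\in X$ with $\sigma^k(z)\sim\tau^k(z)$.
If $X$ is periodic, it is a single orbit and $k=1$ works.
Suppose that it is not, and let $K$ be given by Theorem \ref{theo:LR}.

For each $n$ with $\langle\tau^n\rangle\geq K$, choose $v_n\in\Lang(\tau)$ of length $\lfloor\langle\tau^n\rangle/K\rfloor$ and set $\Theta_n=\Theta_{v_n}$.
The word $v_n$ occurs in $\tau^n(a)$ and in $\sigma^n(a)$ for every letter $a$.

Let $ab\in\Lang(\tau)$ be a word of length $2$.
In $\tau^n(a)\tau^n(b)$, consider the factor that starts at the first occurrence of $v_n$ in $\tau^n(a)$ and stops just before the first occurrence of $v_n$ in $\tau^n(b)$.
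The occurrences of $v_n$ cut this factor into return words, and the cutting depends only on $ab$.
Let $\alpha_n(ab)$ be the list of the numbers of these return words.
It is a non-empty word on $\{1,\dots,K\}$. Since $|v_n|\geq\langle\tau^n\rangle/(2K)$,
$$
|\alpha_n(ab)|\leq\frac{2|\tau^n|}{|v_n|/K}\leq 4K^3 .
$$
Define $\alpha'_n(ab)$ in the same way from $\sigma^n$. It satisfies the same bound.

For $x\in X$ let $\alpha_n(x)$ be the concatenation of the words $\alpha_n(x_ix_{i+1})$, $i\in\Z$, and define $\alpha'_n(x)$ likewise.
By construction these are the derived sequences of $\tau^n(x)$ and $\sigma^n(x)$ on $v_n$. In particular
\begin{equation}
\label{eq:derived}
\Theta_n(\alpha_n(x))\sim\tau^n(x)\quad\hbox{and}\quad\Theta_n(\alpha'_n(x))\sim\sigma^n(x).
\end{equation}

The pair of maps $(\alpha_n,\alpha'_n)$ takes finitely many values. Hence it has the same value $(\alpha,\alpha')$ at two indices $n$ and $n+k$, with $k\geq 1$.
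Fix $x\in X$ and set $z=\sigma^n(x)$. There is $y\in X$ with $\tau^n(y)\sim z$.
Taking derived sequences on $v_n$ gives $\alpha(y)\sim\alpha'(x)$.
Apply $\Theta_{n+k}$ and use \eqref{eq:derived} at the index $n+k$:
$$
\tau^k(z)\sim\tau^{n+k}(y)\sim\Theta_{n+k}(\alpha(y))\sim\Theta_{n+k}(\alpha'(x))\sim\sigma^{n+k}(x)=\sigma^k(z). \qedhere
$$
\end{proof}

\subsection{The overlap}
\label{subsec:overlap}

Let $f,g$ be morphisms with $|f(a)|=|g(a)|$ for all $a$, and suppose that $g=S^sf$ on a subshift $X$, with $s\geq 0$.
The {\em overlap} of $f$ and $g$ is the locally constant map $w:X\to A^s$ given by
\begin{equation}
\label{eq:defw}
w(x)=f(x)_{[0,s)}=g(x)_{[-s,0)} .
\end{equation}
Reading the word $f(x)_{[0,|f(x_0)|+s)}$ in two ways, we get
\begin{equation}
\label{eq:overlap}
f(x_0)\,w(Sx)=w(x)\,g(x_0)\qquad\hbox{for all }x\in X.
\end{equation}
Thus $w(Sx)$ is determined by $w(x)$ and $x_0$.
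If $w$ is constant and all letters occur in $X$, then \eqref{eq:overlap} says that $f$ and $g$ are conjugate.

\section{Palindromes in languages closed under reversal}
\label{section:mirror}

We begin with the easy implications of Theorem \ref{theo:mirror}. Write $X=X_\tau$ and $\Lang=\Lang(\tau)$.

If (2) holds, every word of $\Lang$ occurs in a palindrome of $\Lang$, by minimality. This gives (1).
If (3) holds, then $\rev{\tau}^k(X)\subset X$, so $X_{\rev{\tau}}=X$. As $\Lang(\rev{\tau})$ is the set of reversals of the words of $\Lang$, this gives (1).
Conversely, (1) means that $X_{\rev{\tau}}=X$, and then (3) is Proposition \ref{prop:shift} with $\sigma=\rev{\tau}$.

It remains to deduce (2) from (1) and (3), which we assume from now on. In particular $\rho X=X$.
Exchanging $\tau$ and $\rev{\tau}$ if necessary, we may assume that $s\geq 0$ in (3).
We call a power $f$ of $\tau$ {\em admissible with shift $s$} if $s\geq 0$ and $\rev{f}=S^sf$ on $X$.
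Its {\em overlap} is the overlap of $f$ and $\rev{f}$.

\begin{lemma}
\label{lemma:admissible}
Let $f$ be admissible with shift $s$ and overlap $w$.
\begin{enumerate}
\item For all $x\in X$, the word $w(\rho x)$ is the reversal of $w(x)$.
\item For all $j\geq 1$, $f^j$ is admissible with a shift $s_j\geq js$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $f(\rho x)_{[0,s)}$ is the reversal of $\rev{f}(x)_{[-s,0)}$. With \eqref{eq:defw} this proves (1).

We prove (2) by induction on $j$. Fix $x\in X$, and let $m$ be the length of the image under $\rev{f}$ of the word $f^j(x)_{[0,s_j)}$. Then $m\geq s_j$ and
$$
\rev{f}^{j+1}(x)=\rev{f}(S^{s_j}f^j(x))=S^m\rev{f}(f^j(x))=S^{m+s}f^{j+1}(x).
$$
By Lemma \ref{lemma:onepoint} we can take $s_{j+1}=m+s$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:mirror}]
Suppose that the palindromes of $\Lang$ have bounded length. Let $f$ be admissible with shift $s$ and overlap $w$.
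If $s=0$, then $f=\rev{f}$ and all the words $f^j(a)$ are palindromes, which is impossible.
So $s>0$. By Lemma \ref{lemma:admissible} we can replace $f$ by a power and assume that
\begin{equation}
\label{eq:nopal}
\hbox{no word of $\Lang$ of length at least $s$ is a palindrome.}
\end{equation}

{\em A graph with a free involution.}
Let $\Gamma$ be the finite directed graph whose vertices are the words $w(x)$ and whose edges are the triples
$$
e(x)=(w(x),x_0,w(Sx)),\qquad x\in X.
$$
The edge $(v,a,v')$ goes from $v$ to $v'$. Set $(v,a,v')^*=(\rev{v'},a,\rev{v})$.
We have $(\rho Sx)_0=x_0$ and $S\rho Sx=\rho x$, so Lemma \ref{lemma:admissible} gives
\begin{equation}
\label{eq:star}
e(\rho Sx)=e(x)^* .
\end{equation}
Thus reversal permutes the vertices of $\Gamma$, and $*$ permutes its edges.

No vertex is fixed, by \eqref{eq:nopal}.
No edge is fixed either. Indeed a fixed edge has the form $(v,a,\rev{v})$. By \eqref{eq:overlap} the word $f(a)\rev{v}=v\rev{f}(a)$ would be a palindrome of $\Lang$ of length greater than $s$.

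Choose a map $\chi$ from the vertices to $\{0,1\}$ such that $\chi(\rev{v})=1-\chi(v)$.
For an edge $e=(v,a,v')$ put $\delta(e)=\chi(v')-\chi(v)$. Then $\delta(e^*)=\delta(e)$.
Extend $\delta$ and $*$ linearly to integer combinations of edges.
In a combination fixed by $*$, the distinct edges $e$ and $e^*$ have the same coefficient. Therefore
\begin{equation}
\label{eq:even}
Z=Z^*\quad\hbox{implies that}\quad\delta(Z)\hbox{ is even.}
\end{equation}

{\em The path of a word.}
Let $u\in\Lang$ have length $n\geq s$, and let $x\in X$ satisfy $x_{[0,n)}=u$.
The path $e(x)e(Sx)\cdots e(S^{n-1}x)$ depends only on $u$.
Indeed, its first vertex is the prefix of length $s$ of $f(u)$, and the next ones are determined by \eqref{eq:overlap}.
Call it the {\em path of $u$}, and let $[u]$ be the sum of its edges.

If $u$ is a concatenation of words of length at least $s$, then its path is the concatenation of their paths.
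By \eqref{eq:star}, the path of $\rev{u}$ is obtained from the path of $u$ by applying $*$ to each edge and reversing their order.
In particular $[\rev{u}]=[u]^*$, and the path of $\rev{u}$ starts at the reversal of the last vertex of the path of $u$.

{\em The parity count.}
Take a power $F$ of $f$ with $\langle F\rangle\geq s$. It is admissible, and the values of its overlap $W$ have length at least $s$.
Fix $x\in X$ and set $V=W(x)$.
The locally constant map $W$ takes the value $\rev{V}$ at $\rho x$. By minimality there is $n\geq 1$ with $W(S^nx)=\rev{V}$.
Iterating \eqref{eq:overlap} for $F$, we get two factorizations of a factor $U$ of $F(x)$:
$$
U=F(x_0)\cdots F(x_{n-1})\,\rev{V}=V\,\rev{F}(x_0)\cdots\rev{F}(x_{n-1}).
$$
All the pieces have length at least $s$. Put $Y=\sum_{i=0}^{n-1}[F(x_i)]$.
The two factorizations give $Y+[V]^*=[V]+Y^*$. Hence $Z=Y-[V]$ satisfies $Z=Z^*$.

Let $o$ be the first vertex of the path of $U$, and let $t$ be the last vertex of the path of $V$.
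By the second factorization, the path of $V$ goes from $o$ to $t$.
By the first one, the path of $F(x_0)\cdots F(x_{n-1})$ goes from $o$ to the first vertex of the path of $\rev{V}$, which is $\rev{t}$. Thus
$$
\delta(Z)=\bigl(\chi(\rev{t})-\chi(o)\bigr)-\bigl(\chi(t)-\chi(o)\bigr)=1-2\chi(t).
$$
This number is odd, in contradiction with \eqref{eq:even}.
\end{proof}

\section{Substitutions of class $\cP$}
\label{section:classP}

\subsection{Coboundaries}

Let $X$ be a minimal subshift in which all the letters of $A$ occur.
A map $\gamma:A\to\Z$ is a {\em coboundary} of $X$ if there is a locally constant map $\beta:X\to\Z$ with
$$
\beta(Sx)-\beta(x)=\gamma(x_0)\qquad\hbox{for all }x\in X.
$$
We call $\beta$ a {\em transfer function}. This is an additive variant of the coboundaries of Host \cite{Host}.
If $\gamma=0$, then $\beta$ is constant, by minimality.

\begin{lemma}
\label{lemma:cob}
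Let $\tau$ be a primitive substitution, $M=M_\tau$ and $X=X_\tau$.
\begin{enumerate}
\item If no eigenvalue of $M$ is zero or a root of unity, or if $X$ is dendric, then $X$ has no non-zero coboundary.
\item If $M$ is invertible, then every transfer function $\beta(x)$ depends only on $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a coboundary with transfer function $\beta$. Extend $\gamma$ additively to words, so that
\begin{equation}
\label{eq:sum}
\gamma(x_{[0,n)})=\beta(S^nx)-\beta(x).
\end{equation}
Choose $r$ such that $\beta(x)$ depends only on $x_{[-r,r+1)}$.
Since $\beta(x)=\beta(S^rx)-\gamma(x_{[0,r)})$, the value $\beta(x)$ also depends only on $x_{[0,2r+1)}$.

Suppose that $X$ is dendric. By \eqref{eq:sum}, $\gamma$ vanishes on the return words to any word of length $2r+1$. Theorem \ref{theo:return} gives $\gamma=0$.

Now suppose that $M$ is invertible.
By \eqref{eq:sum}, $\gamma$ is bounded on $\Lang(\tau)$. So the integer row vectors $\gamma M^n=(\gamma(\tau^n(a)))_{a\in A}$ take finitely many values.
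Two of them coincide, hence $\gamma M^p=\gamma$ for some $p\geq 1$.
If no eigenvalue of $M$ is a root of unity, this forces $\gamma=0$. This finishes the proof of (1).

For (2), let $f$ be a power of $\tau^p$ with $\langle f\rangle\geq 2r+1$. Then
$$
\beta(f(Sx))-\beta(f(x))=\gamma(f(x_0))=\gamma(x_0)=\beta(Sx)-\beta(x).
$$
So $\beta\circ f-\beta$ is continuous and invariant under $S$, hence constant.
But $\beta(f(x))$ depends only on $f(x)_{[0,2r+1)}$, which is a prefix of $f(x_0)$. Therefore $\beta(x)$ depends only on $x_0$.
\end{proof}

The next lemma passes from integer-valued functions to word-valued ones.

\begin{lemma}
\label{lemma:binomial}
Let $f$, $g$ and $w$ be as in Section \ref{subsec:overlap}, with $X$ minimal.
\begin{enumerate}
\item If $X$ has no non-zero coboundary, then $w$ is constant.
\item If every transfer function depends only on $x_0$, then $w(x)$ depends only on $x_0$.
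\end{enumerate}
\end{lemma}

\begin{proof}
For two words $u$ and $v$, let $\binom{u}{v}$ be the number of occurrences of $v$ as a scattered subword of $u$. We have $\binom{u}{\epsilon}=1$ and
$$
\binom{uu'}{v}=\sum_{v=v'v''}\binom{u}{v'}\binom{u'}{v''}.
$$
Set $\beta_v(x)=\binom{w(x)}{v}$. Counting the occurrences of $v$ on both sides of \eqref{eq:overlap} gives
\begin{equation}
\label{eq:binomial}
\beta_v(Sx)-\beta_v(x)=\sum_{\substack{v=v'v''\\ v''\neq\epsilon}}\beta_{v'}(x)\binom{g(x_0)}{v''}-\sum_{\substack{v=v'v''\\ v'\neq\epsilon}}\binom{f(x_0)}{v'}\beta_{v''}(Sx).
\end{equation}

In both cases of the lemma, every transfer function $\beta$ has the property that $\beta(x)$ and $\beta(Sx)=\beta(x)+\gamma(x_0)$ depend only on $x_0$.
We show by induction on $|v|$ that $\beta_v$ is a transfer function. This is clear for $\beta_\epsilon=1$.
If it holds for all words shorter than $v$, then the right-hand side of \eqref{eq:binomial} depends only on $x_0$. So it holds for $v$.

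Hence all the $\beta_v$ are constant in case (1), and depend only on $x_0$ in case (2).
The lemma follows, since $w(x)$ is the only word $v$ of length $s$ with $\beta_v(x)\neq 0$.
\end{proof}

\subsection{From the overlap to class $\cP$}

We return to the setting of Section \ref{section:mirror}: the language of $\tau$ is closed under reversal and $X=X_\tau$.
The first statement below is the known fact that a morphism conjugate to its reversal has a conjugate in class $\cP$ (see \cite{Tan,LP}).

\begin{lemma}
\label{lemma:toP}
Let $f$ be admissible with shift $s$ and overlap $w$.
\begin{enumerate}
\item If $w$ is constant, then $f$ and $\rev{f}$ are conjugate to a morphism of class $\cP$.
\item Suppose that $w(x)$ depends only on $x_0$, that $w$ is not constant, and that $\langle f\rangle\geq 2$.
Then $A$ splits into two sets whose letters alternate in the points of $X$.
Moreover, there is a morphism $\psi$ mapping each letter to a palindrome, such that $\langle\psi\rangle\geq\langle f\rangle-1$ and $\psi(x)\sim f(x)$ for all $x\in X$.
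\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we can write $w(x)=w_a$ when $x_0=a$. For such a point $x$ we also have $(\rho Sx)_0=a$. So Lemma \ref{lemma:admissible} gives
\begin{equation}
\label{eq:flip}
w(Sx)=\rev{w_a}.
\end{equation}
By \eqref{eq:overlap}, the word
$$
P_a=f(a)\,\rev{w_a}=w_a\,\rev{f}(a)
$$
is a palindrome.

(1) By \eqref{eq:flip} the value of $w$ is a palindrome. Write it $up\rev{u}$ with $|p|\leq 1$.
The word $f(a)u$ is a prefix of $P_a$, so it begins with $u$. Define $\psi$ by $f(a)u=u\psi(a)$.
Then $P_a=u\,\psi(a)p\,\rev{u}$. Hence $\psi(a)p$ is a palindrome, and $\psi(a)=pq_a$ for some palindrome $q_a$.
Thus $\psi$ is in class $\cP$. It is conjugate to $f$, and $f$ is conjugate to $\rev{f}$.

(2) By \eqref{eq:flip} and minimality, $w$ takes exactly two values $v\neq\rev{v}$, and they alternate along each orbit.
This gives the partition of $A$.
Set $j_a=\lfloor s/2\rfloor$ if $w_a=v$, and $j_a=\lceil s/2\rceil$ if $w_a=\rev{v}$. Then $j_a+j_b=s$ whenever $ab\in\Lang(\tau)$.
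Let $\psi(a)$ be the palindrome obtained by deleting $j_a$ letters from each end of $P_a$. Its length is $|f(a)|+s-2j_a\geq|f(a)|-1$.

Let $x\in X$, and let $m_i$ be the position in $f(x)$ at which the block $f(x_i)$ starts.
The word $P_{x_i}$ occupies the interval $[m_i,m_{i+1}+s)$. So $\psi(x_i)$ occupies
$$
[m_i+j_{x_i},\,m_{i+1}+s-j_{x_i})=[m_i+j_{x_i},\,m_{i+1}+j_{x_{i+1}}).
$$
These intervals are consecutive and cover $\Z$. Hence $\psi(x)\sim f(x)$.
\end{proof}

\subsection{Proofs of Theorems \ref{theo:irred} and \ref{theo:classP}}

In both theorems $\tau$ is palindromic, so Theorem \ref{theo:mirror} applies.
The hypotheses are unchanged when $\tau$ is replaced by $\rev{\tau}$, and Lemma \ref{lemma:toP}(1) concerns both $f$ and $\rev{f}$.
We may therefore assume that $\tau$ has an admissible power $f$. Let $s$ be its shift and $w$ its overlap.

\begin{proof}[Proof of Theorem \ref{theo:irred}]
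The Perron eigenvalue of $M_\tau$ is greater than $1$. So if the characteristic polynomial is irreducible, none of its roots is zero or a root of unity.
Under either hypothesis, Lemma \ref{lemma:cob} shows that $X$ has no non-zero coboundary.
By Lemma \ref{lemma:binomial} the overlap is constant, and Lemma \ref{lemma:toP} concludes.
\end{proof}

A positive power of $\tau$ fixes every fixed point of $\tau$ and is not the identity. So this answers Question 2.

\begin{proof}[Proof of Theorem \ref{theo:classP}]
The periodic case is in \cite{ABCD}, and we recall the argument.
If $X$ is the orbit of $\cdots uuu\cdots$, then $\rev{u}$ is a cyclic shift of $u$. So $u=pq$ with $p$ and $q$ palindromes, and we can take $\psi(a)=pqpq$ for all $a$.

Suppose that $X$ is non-periodic.
By Lemma \ref{lemma:admissible} we can choose $f$ such that every word of $\Lang(\tau)$ of length $\langle f\rangle-1$ contains all the letters.
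We claim that $w(x)$ depends only on $x_0$.

If $M_\tau$ is invertible, this follows from Lemmas \ref{lemma:cob} and \ref{lemma:binomial}.
Suppose that $\tau$ has constant length, and let $\ell=|f|$.
If $s\geq\ell$, then $f(x_0)$ is the prefix of length $\ell$ of $w(x)$, and $\rev{f}(x_0)$ is its reversal.
By \eqref{eq:overlap}, $w(Sx)$ is then a function of $w(x)$ alone.
So the sequence of words $w(S^ix)$, $i\geq 0$, is ultimately periodic, and so is the sequence of their prefixes $f(x_i)$.
This is impossible, because $f(x)\in X$.
Hence $s<\ell$ and $w(x)$ is a prefix of $f(x_0)$. The claim is proved.

If $w$ is constant, Lemma \ref{lemma:toP}(1) gives a morphism $\psi$ of class $\cP$ conjugate to a power of $\tau$. It is primitive and has the same language as $\tau$.

Otherwise the letters alternate, and Lemma \ref{lemma:toP}(2) gives a morphism $\psi$ whose images are palindromes. It is in class $\cP$ with $p=\epsilon$, and $\psi(X)\subset X$.
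Each $\psi(a)$ is a word of $\Lang(\tau)$ of length at least $\langle f\rangle-1$, so it contains all the letters.
Thus $\psi$ is primitive and $X_\psi=X$.
\end{proof}

\section{Concluding remarks}
\label{section:remarks}

\subsection{Marked substitutions}

Proposition \ref{prop:shift} also gives a short proof of the theorem of Labb\'e and Pelantov\'a \cite{LP}.
A substitution $\tau$ is {\em marked} if it has a conjugate $\tau_1$ whose images begin with distinct letters, and a conjugate $\tau_2$ whose images end with distinct letters.
Suppose that $\tau$ is marked, primitive and palindromic, with $X_\tau$ non-periodic.

Apply Proposition \ref{prop:shift} to $\tau_1$ and $\rev{\tau_2}$, and call their $k$-th powers $f$ and $g$, in the order that makes $s\geq 0$.
The images of the letters under $f$ begin with distinct letters.
There are two points of $X_\tau$ that agree at all negative positions and differ at position $0$. By \eqref{eq:defw} they have the same overlap, which forces $s=0$.
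So $f=g$, and $\tau^k$ is conjugate to $\rev{\tau}^k$. Lemma \ref{lemma:toP}(1) then applies.

\subsection{Substitutions with the same language}

The proof of Theorem \ref{theo:irred} compares $\tau$ with $\rev{\tau}$, but it extends to any two substitutions.
Related results were obtained for invertible substitutions on two letters in \cite{WWW}, and for dendric substitutions with a common fixed point in \cite{BDDLP}.

\begin{theo}
Let $\tau$ and $\sigma$ be primitive substitutions on $A$. Suppose that $X_\tau$ is non-periodic and has no non-zero coboundary.
Then $X_\tau=X_\sigma$ if and only if $\tau^k$ and $\sigma^l$ are conjugate for some $k,l\geq 1$.
\end{theo}

\begin{proof}
The condition is sufficient. Conversely, suppose that $X_\tau=X_\sigma=X$.
Let $m(n)$ be the least integer $m$ with $\langle\sigma^m\rangle\geq\langle\tau^n\rangle$. The ratio $|\sigma^{m(n)}|/\langle\tau^n\rangle$ is bounded.
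Repeat the proof of Proposition \ref{prop:shift} with $\sigma^{m(n)}$ in place of $\sigma^n$.
The pair $(\alpha_n,\alpha'_n)$ again takes finitely many values. Choose two indices $n$ and $n+k$ with the same value and with $l=m(n+k)-m(n)\geq 1$.
We obtain $\sigma^l(z)\sim\tau^k(z)$ for all $z\in\sigma^{m(n)}(X)$, hence for all $z\in X$.

So $\sigma^l(x)=S^{s(x)}\tau^k(x)$ for a unique integer $s(x)$, and
$$
s(Sx)-s(x)=|\sigma^l(x_0)|-|\tau^k(x_0)|.
$$
The level sets of $s$ are closed. By Baire's theorem one of them has non-empty interior. Minimality and the last identity then show that $s$ is locally constant.
Thus the right-hand side is a coboundary, so it vanishes and $s$ is constant.
By Lemma \ref{lemma:binomial} the overlap of $\tau^k$ and $\sigma^l$, taken in the appropriate order, is constant. So they are conjugate.
\end{proof}

\subsection{Morphic sequences}

Theorem \ref{theo:mirror} does not extend to uniformly recurrent morphic sequences.
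Following \cite{BBCF}, let $U_0=01$ and $U_{n+1}=U_n\,23\,\rev{U_n}$.
The language of the limit is closed under reversal, and it contains no palindrome of length $2$ or $3$, hence no longer one.
This limit is the image of the fixed point of the paperfolding substitution $a\mapsto ab$, $b\mapsto cb$, $c\mapsto ad$, $d\mapsto cd$ under $a\mapsto 01$, $b\mapsto 23$, $c\mapsto 10$, $d\mapsto 32$.

\subsection{Dynamical and spectral interpretation}

If a minimal subshift is invariant under $\rho$, then $S$ and $\rho$ define an action of the infinite dihedral group on it.
By compactness, its language contains arbitrarily long palindromes exactly when $\rho$ or $S\rho$ has a fixed point.
Theorem \ref{theo:mirror} therefore says that this action is never free on the subshift of a primitive substitution.

The criterion of \cite{HKS} gives purely singular continuous spectrum for the Schr\"odinger operators of a generic subset of $X_\tau$, when $\tau$ is palindromic and $X_\tau$ is non-periodic.
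By Theorem \ref{theo:mirror}, closure under reversal is enough for this conclusion.

\subsection{Open questions}

For a non-periodic subshift, the proof of Proposition \ref{prop:shift} gives $k\leq(K+1)^{8K^3(\#A)^2}$. On two letters one can take $k=2$ \cite{Tan}.
What is the best bound on the power in Theorem \ref{theo:irred}, as a function of $\#A$?

We used primitivity for the estimates on return words and for minimality.
Does a fixed point of a non-primitive morphism contain arbitrarily long palindromes whenever its language is closed under reversal?

\end{document}
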